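\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\def\CC{\mathbb{C}}
\def\CCI{\hat{\mathbb{C}}}
\def\NN{\mathbb{N}}
\def\K{\hat{K}}
\def\JJ{\mathcal{J}}
\def\GG{\mathcal{G}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{A short proof of the structure theorem for\\
postcritically bounded polynomial semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sumi's structure theorem for polynomial
semigroups with bounded planar postcritical set. If the Julia set of such
a semigroup is disconnected, then its components are nested, there are an
innermost and an outermost one, infinity belongs to the Fatou set, and the
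smallest filled-in Julia set has interior points. No compactness of the
generating family is assumed. The known proof passes through Green's
functions and a comparison with a real affine semigroup. We replace this
by one application of Koebe's theorems, and we use only textbook results.
\end{abstract}

\tableofcontents

\section{Introduction}
A polynomial of degree at least two has connected Julia set exactly when
its finite critical points have bounded orbits (\cite[Theorem 9.5]{M}).
This paper concerns what remains of that fact when several polynomials are
composed in all possible orders.

By a {\bf polynomial semigroup} we mean a non-empty set of non-constant
polynomials that is closed under composition. The dynamics of such
semigroups on the Riemann sphere $\CCI$ goes back to Hinkkanen and Martin
(\cite{HM1,HM2}) and to Ren and his collaborators (\cite{GR}).

\begin{df}
Let $G$ be a polynomial semigroup. Its {\bf Fatou set} $F(G)$ is the
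largest open subset of $\CCI$ on which $G$ is normal, and its {\bf Julia
set} is $J(G):=\CCI\setminus F(G)$. The {\bf planar postcritical set}
$P^*(G)$ is the closure in $\CC$ of the set of finite critical values of
elements of $G$. If it is bounded, $G$ is called {\bf postcritically
bounded}.
\end{df}

\begin{ex}[\cite{SY}]
The semigroup generated by $z^3$ and $z^2/4$ has planar postcritical set
$\{0\}$, but its Julia set consists of uncountably many concentric
circles, each of which is a component.
\end{ex}

Sumi proved that disconnected Julia sets of postcritically bounded
semigroups always have a nested structure of this kind
(\cite[Theorems 2.7 and 2.19]{S1}, published as
\cite[Theorems 2.7 and 2.20]{S2}). This structure theorem underlies his
work on the associated random dynamics, as well as the later paper
\cite{SS}, where it is quoted. Its difficult point is that
$\infty\in F(G)$, since a non-compact family of generators comes with no
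common escape radius.

The proof in \cite{S1,S2}, which is the only one we know of, has three
stages. First, the bounded components of $J(G)$ are ordered, using the
density of repelling fixed points. Next, Green's functions and Robin's
constants are used to embed the set of components into the set of
components of a limit set of a real affine semigroup. Finally,
$\infty\in F(G)$ is deduced by studying the gaps of this limit set through
an auxiliary semigroup of monomials.

\begin{ques}
Can one see directly in the dynamical plane that $\infty\in F(G)$?
\end{ques}

We show that one can, without knowing anything about the components of
$J(G)$. It is enough that a single point of $F(G)$ has an unbounded orbit
(cf.\ Theorem~\ref{thmB}). Fix $f\in G$, of degree $d$. Iterating $f$
produces a round annulus in $F(G)$ whose radii have ratio greater than
$10^d$. By Koebe's theorems, a suitable element of $G$ maps this annulus
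over a whole fundamental annulus of $f$. The images of the latter under
the iterates of $f$ fill a punctured neighborhood of $\infty$. The rest of
the structure theorem follows from plane topology and classical iteration
theory. We need neither the affine comparison nor potential theory, and we
also dispense with the density of repelling fixed points and with the skew
products used in \cite{S1}.

Several ingredients have earlier sources. Spreading an open set into
annuli near a superattracting fixed point is a familiar device; compare
\cite[Theorem 4.1]{HM2} and \cite{St}. Choosing a map at the inner edge of
a gap, and covering a half-line by the images of a long gap, both occur in
the real affine setting in \cite[Lemma 4.10]{S1}. What we add is that,
once the gap has been made wide, a crude distortion bound lets one do this
for $G$ itself. Lemmas~\ref{order} and \ref{pull} are versions of lemmas
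of Stankewitz and Sumi (\cite[Section 2]{SS}). They apply them to Julia
components after quoting the structure theorem, whereas we use them to
prove it. Lemma~\ref{Klem}, the Hausdorff limit in Lemma~\ref{comp}, the
use of backward invariant components, and the inversion that excludes
monomial semigroups follow \cite{S1}. All of these are proved below.

Section~\ref{Main} contains the statements, Section~\ref{Tools} the tools,
and Section~\ref{Proofs} the proofs. The results of \cite{S1} on counting
components and on fiberwise dynamics are not treated here.

\section{Main results}\label{Main}
Components are always connected components, and generating families are
arbitrary.

\subsection{The surrounding order}\label{secA}
\begin{df}
We write $\GG$ for the class of postcritically bounded polynomial
semigroups all of whose elements have degree at least two, and $\GG_{dis}$
for the class of those $G\in\GG$ with $J(G)$ disconnected. For $G\in\GG$,
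we write $\JJ$ for the set of components of $J(G)$ that do not contain
$\infty$.
\end{df}

\begin{df}
For non-empty connected sets $X,Y\subset\CC$, we write $X<Y$, and say that
$Y$ {\bf surrounds} $X$, if $X$ lies in a bounded component of
$\CC\setminus Y$. We write $X\le Y$ if $X<Y$ or $X=Y$.
\end{df}

\begin{thm}[{\cite[Theorem 2.7]{S1}}]\label{thmA}
Let $G\in\GG$.
\begin{enumerate}
\item The relation $\le$ is a total order on $\JJ$.
\item Every component of $F(G)$ is simply or doubly connected.
\item If $g\in G$ and $J$ is a component of $J(G)$, then $g^{-1}(J)$ is
connected, and so lies in a component $g^*(J)$ of $J(G)$. The map $g^*$
sends $\JJ$ into $\JJ$. If $J_1\le J_2$ in $\JJ$, then
$g^{-1}(J_1)\le g^{-1}(J_2)$ and $g^*(J_1)\le g^*(J_2)$.
\end{enumerate}
\end{thm}

\subsection{The point at infinity}\label{secB}
\begin{df}
The {\bf smallest filled-in Julia set} $\K(G)$ is the set of $z\in\CC$ for
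which $\{g(z)\mid g\in G\}$ is bounded. For a single polynomial $g$, we
write $J(g)$ and $K(g)$ for its Julia set and filled-in Julia set.
\end{df}

\begin{thm}\label{thmB}
Let $G\in\GG$. Then either $\infty\in F(G)$, or $F(G)=\Int\K(G)$ and
$J(G)$ is connected.
\end{thm}

This statement can also be deduced from \cite[Theorem 2.21]{S1}, which is
obtained there as a consequence of the structure theorem. We go in the
opposite direction.

\subsection{Disconnected Julia sets}\label{secC}
\begin{thm}[{\cite[Theorem 2.19]{S1}}]\label{thmC}
Let $G\in\GG_{dis}$.
\begin{enumerate}
\item The point $\infty$ lies in a simply connected component
$F_\infty(G)$ of $F(G)$. The set $\JJ$ has a greatest element $J_{\max}$,
and $\partial F_\infty(G)\subset J_{\max}$.
\item The set $\JJ$ has a least element $J_{\min}$, and
$\partial\K(G)\subset J_{\min}$. Moreover, $P^*(G)\subset\K(G)$, and
$\K(G)$ misses the unbounded component of $\CC\setminus J_{\min}$.
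\item Every generating family of $G$ has members $h_1,h_2$ such that:
 \begin{enumerate}
 \item $J(h_1)$ and $J(h_2)$ lie in different elements of $\JJ$;
 \item $J(h_1)\cap J_{\min}=\emptyset$;
 \item $h_1^{-n}(J(h_2))\cap J(h_2)=h_2^{-n}(J(h_1))\cap J(h_1)=\emptyset$
 for all $n\ge1$;
 \item $K(h_2)\subset\Int K(h_1)$, and $\Int K(h_1)$ is the immediate
 basin of an attracting fixed point of $h_1$ that lies in $\Int K(h_2)$.
 \end{enumerate}
\item If $g\in G$ and $J(g)\cap J_{\min}=\emptyset$, then $\Int K(g)$
contains $J_{\min}$ and is the immediate basin of an attracting fixed
point $z_g$. In particular, $g$ has no other attracting fixed point in
$\CC$.
\item The set $\Int\K(G)$ is non-empty. Moreover:
 \begin{enumerate}
 \item $\CC\setminus J_{\min}$ is disconnected, and no component of $J(G)$
 is a point;
 \item if $g\in G$ and $J(g)\cap J_{\min}=\emptyset$, then
 $J_{\min}<g^*(J_{\min})$, $g^{-1}(J(G))\cap J_{\min}=\emptyset$,
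 $g(\K(G)\cup J_{\min})\subset\Int\K(G)$, and $z_g\in\Int\K(G)$.
 \end{enumerate}
\item The doubly connected components of $F(G)$ lie in $\CC$ and are
totally ordered by $\le$.
\end{enumerate}
\end{thm}

As observed in \cite{S1}, the point $z_g$ may depend on $g$; see
Example~\ref{exfix}.

\section{Tools}\label{Tools}
\subsection{Classical facts}
{\bf Notation:} We put $\Delta:=\{w\in\CC\mid |w|>1\}\cup\{\infty\}$.
A continuum is a non-empty compact connected set, possibly a point.

\smallskip
For $g\in G$, the definition of normality and the openness of $g$ give
$J(g)\subset J(G)$, $g(F(G))\subset F(G)$, and
$g^{-1}(J(G))\subset J(G)$. Besides the Schwarz lemma, we use the
following results.

\begin{description}
\item[(F1)] (Montel.) A family of meromorphic functions omitting three
fixed values is normal. Hence, if a closed set $E\subset\CCI$ has at least
three points and $h^{-1}(E)\subset E$ for all generators $h$ of a
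polynomial semigroup, then $E$ contains the Julia set of that semigroup.
\item[(F2)] (\cite[Section 9]{M}.) Let $g$ be a polynomial of degree
$m\ge2$ whose finite critical points have bounded orbits. Then
$J(g)=\partial K(g)=g^{-1}(J(g))$ is an infinite continuum, and there is a
conformal isomorphism $\psi:\Delta\to\CCI\setminus K(g)$ with
$\psi(\infty)=\infty$ and $g(\psi(w))=\psi(w^m)$.
\item[(F3)] (\cite[Theorems 8.6 and 19.1]{M}.) If moreover all these
critical orbits converge to one attracting fixed point, then the basin of
that point is $\Int K(g)$.
\item[(F4)] (Koebe; \cite[Chapter 2]{D}.) If $h$ is holomorphic and
univalent on the unit disc, $h(0)=0$, and $h$ omits the value $1$, then
$|h(\zeta)|\le4|\zeta|/(1-|\zeta|)^2$. This is the growth theorem combined
with the bound $|h'(0)|\le4$ from the one-quarter theorem.
\end{description}

\subsection{The smallest filled-in Julia set}
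From now on we fix $G\in\GG$ and $f\in G$, and we put $d:=\deg f$ and
$\K:=\K(G)$. Clearly $g(\K)\subset\K\subset K(g)$ for all $g\in G$. As
$K(f)$ is bounded, it follows that
\begin{equation}\label{Keq}
\K=\bigcap_{g\in G}g^{-1}(K(f)).
\end{equation}
If $v$ is a critical value of $h$, then $g(v)$ is a critical value of
$g\circ h$. Hence $\emptyset\ne P^*(G)\subset\K$. Conjugating by a
translation, {\bf we assume that $0\in\K$.}

For a non-empty compact set $X\subset\CC$, let $\Omega(X)$ be the
component of $\CCI\setminus X$ containing $\infty$, and let
$H(X):=\CCI\setminus\Omega(X)$ be the {\bf hull} of $X$. The hull of a
continuum is a continuum. For $g\in G$, every component of
$g^{-1}(\Omega(X))$ is mapped onto $\Omega(X)$, and so contains $\infty$.
Thus $g^{-1}(\Omega(X))$ is a domain with boundary in $g^{-1}(X)$, which
means that
\begin{equation}\label{hull}
\Omega(g^{-1}(X))=g^{-1}(\Omega(X)),\qquad H(g^{-1}(X))=g^{-1}(H(X)).
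\end{equation}

\begin{lem}\label{Klem}
The set $\K$ is compact, and $\CCI\setminus\K$ is connected. A connected
subset of $F(G)$ that meets $\K$ lies in $\K$. Moreover,
$F(G)\cap\K=\Int\K$.
\end{lem}
\begin{proof}
By (\ref{Keq}) and (\ref{hull}), $\CCI\setminus\K$ is a union of domains
containing $\infty$. Let $U\subset F(G)$ be connected and meet $\K$. For
$g\in G$, the connected set $g(U)$ meets $K(f)$ and misses
$\partial K(f)$, so it lies in $K(f)$. Thus $U\subset\K$. This gives
$F(G)\cap\K\subset\Int\K$. Conversely, $G$ is uniformly bounded on
$\Int\K$, hence normal there.
\end{proof}

\subsection{Continua that enclose $\K$}
Let $X<Y$ be continua in $\CC$. The connected set $Y\cup\Omega(Y)$ misses
$X$, so it lies in $\Omega(X)$. Therefore
\begin{equation}\label{less}
X<Y\iff H(X)\subset H(Y)\setminus Y,
\end{equation}
the converse implication being clear. In particular, $\le$ is a partial
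order on the continua in $\CC$.

\begin{df}
A {\bf fence} is a continuum $X\subset\CC$ with $\K\subset H(X)$.
\end{df}

By (F2), $J(g)$ is a fence with hull $K(g)$ for each $g\in G$.

\begin{lem}\label{order}
Of two disjoint fences, one surrounds the other.
\end{lem}
\begin{proof}
Let $X,Y$ be the fences, and let $x$ be a point of $X\cup Y$ of least
modulus, say $x\in X$. The segment $[0,x]$ misses $Y$ and starts in
$H(Y)$. So the connected set $[0,x]\cup X$ lies in a bounded component of
$\CC\setminus Y$.
\end{proof}

\begin{lem}\label{pull}
Let $g\in G$ have degree $m$.
\begin{enumerate}
\item Let $X$ be a fence and $\psi:\Delta\to\Omega(X)$ a homeomorphism
fixing $\infty$. Then there is a homeomorphism
$\varphi:\Delta\to\Omega(g^{-1}(X))$ fixing $\infty$ with
$g(\varphi(w))=\psi(w^m)$. It is conformal if $\psi$ is.
\item If $X$ is a fence, then so is $g^{-1}(X)$. If $X$ is a continuum
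containing $\infty$, then so is $g^{-1}(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The finite critical values of $g$ lie in $\K\subset H(X)$. By
(\ref{hull}), $\psi^{-1}\circ g$ makes
$\Omega(g^{-1}(X))\setminus\{\infty\}$ a connected $m$-fold covering of
the punctured disc $\Delta\setminus\{\infty\}$. Every such covering is
isomorphic to $w\mapsto w^m$, and the isomorphism extends to $\infty$.

2. In both cases there is a non-empty set $B\subset X$ with $g^{-1}(B)$
connected. If $\infty\in X$, take $B=\{\infty\}$. If $X$ is a fence, take
$B=\partial\Omega(X)$. Indeed, $\Omega(X)$ is simply connected, hence so
is $g^{-1}(\Omega(X))$ by statement 1, and so its boundary $g^{-1}(B)$ is
connected.

The map $g:g^{-1}(X)\to X$ is open and closed. So every non-empty open and
closed subset of $g^{-1}(X)$ is mapped onto $X$. It therefore meets, and
thus contains, $g^{-1}(B)$. No two such subsets are disjoint, so
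$g^{-1}(X)$ is connected. Finally, for a fence $X$ we have
$\K\subset g^{-1}(\K)\subset H(g^{-1}(X))$ by (\ref{hull}).
\end{proof}

\begin{lem}\label{comp}
The union of the fences $g^{-1}(J(f))$, $g\in G$, is a dense subset of
$J(G)$. Every $J\in\JJ$ is a fence.
\end{lem}
\begin{proof}
The union lies in $J(G)$ and is backward invariant under $G$. So is its
closure, as polynomials are open maps. Now (F1) gives the first assertion.

Let $z\in J\in\JJ$. Choose fences $X_n\subset J(G)$ whose distance to $z$
tends to $0$. We may assume that they converge in the Hausdorff metric of
$\CCI$. The limit is a continuum in $J(G)$ containing $z$, so it lies in
$J$. A path from a point of $\K$ to $\infty$ meets every $X_n$, so it
meets $J$. Thus $\K\subset H(J)$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}
Sections~\ref{pfA} and \ref{pfB} are independent of each other.

\subsection{Proof of the result in \ref{secA}}\label{pfA}
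\begin{proof}[Proof of Theorem~\ref{thmA}]
Statement 1 follows from Lemmas~\ref{order} and \ref{comp}.

Let $U$ be a component of $F(G)$. Each component of $\CCI\setminus U$
meets $\partial U$, so it contains a component of $J(G)$ that meets
$\partial U$. Suppose there were three such components $J_1,J_2,J_3$. By
statement 1, we can number them so that $J_1<J_2$, and either $J_2<J_3$ or
$\infty\in J_3$. Then $J_1$ and $J_3$ lie in different components of
$\CCI\setminus J_2$, and $U$ meets both. This is impossible, which proves
statement 2.

For a component $J$ of $J(G)$, the set $g^{-1}(J)$ is connected by
Lemmas~\ref{pull} and \ref{comp}. Suppose that $J\in\JJ$ and
$\infty\in g^*(J)$. Then $g^*(J)$ is infinite, and its preimage under any
element of $G$ is a connected subset of $J(G)$ containing $\infty$. So
$g^*(J)$ is backward invariant, and equals $J(G)$ by (F1). This
contradicts $J\in\JJ$.

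Finally, let $J_1<J_2$ in $\JJ$. By (\ref{hull}) and (\ref{less}),
$g^{-1}(J_1)<g^{-1}(J_2)$. Hence $g^*(J_1)$ meets $H(g^*(J_2))$, which
excludes $g^*(J_2)<g^*(J_1)$. So $g^*(J_1)\le g^*(J_2)$.
\end{proof}

\subsection{Proof of the result in \ref{secB}}\label{pfB}
\begin{proof}[Proof of Theorem~\ref{thmB}]
If $F(G)\subset\K$, then Lemma~\ref{Klem} shows that $F(G)=\Int\K$, and
that $J(G)=\overline{\CCI\setminus\K}$ is connected.

Assume that $F(G)\not\subset\K$. Let $\psi:\Delta\to\CCI\setminus K(f)$ be
given by (F2), and put $W:=\psi^{-1}(F(G))$. This open set is forward
invariant under $w\mapsto w^d$. It is non-empty by (\ref{Keq}) and the
forward invariance of $F(G)$.

\smallskip\noindent
{\it Step 1: a wide annulus in $F(G)$.}
The set $W$ contains a sector
$\{\alpha<|w|<\beta,\ |\arg w-\theta|<\epsilon\}$ with $1<\alpha<\beta$
and $\epsilon>0$. Hence it contains $\{\alpha^{d^n}<|w|<\beta^{d^n}\}$ for
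all large $n$. Since $\psi^{-1}(z)/z$ has a finite non-zero limit at
$\infty$, we obtain a round annulus
\[
A=\{r<|z|<R\}\subset F(G)\quad\mbox{with}\quad R>10^dr,\quad
J(f)\subset\{|z|\le r\}.
\]
Replace $r$ by the positive number $\max\{|z|\mid z\in J(G),\ |z|\le r\}$.
These properties persist, and now $J(G)$ meets the circle $|z|=r$.

\smallskip\noindent
{\it Step 2: a fundamental annulus in $W$.}
By Lemma~\ref{comp}, some fence $X=g^{-1}(J(f))$ with $g\in G$ contains a
point $a$ with $r/2<|a|<R$. As $X$ is connected and misses $A$, it lies in
$\{|z|\le r\}$. Put $m:=\deg g$. Lemma~\ref{pull} gives a conformal
isomorphism $\varphi:\Delta\to\Omega(X)$ fixing $\infty$ with
$g(\varphi(w))=\psi(w^m)$. We claim that
\begin{equation}\label{koebe}
r<|\varphi(w)|\le r|w|\qquad\mbox{for }10\le|w|<\infty.
\end{equation}
The upper bound is the maximum principle for $\varphi(w)/w$ on $\Delta$.
For the lower bound, note that $\varphi$ omits $0$ and $a$, since both lie
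in $H(X)$. So (F4) applies to $h(\zeta)=a/\varphi(1/\zeta)$, and gives
$|h(\zeta)|\le 40/81<1/2$ for $|\zeta|\le1/10$. Thus
$|\varphi(w)|>2|a|>r$, as claimed.

By (\ref{koebe}), $\varphi$ maps $\{10\le|w|\le10^d\}$ into $A$. Since
$g(A)\subset F(G)$, we get
\[
\{t\le|w|\le t^d\}\subset W,\qquad\mbox{where }t:=10^m.
\]

\smallskip\noindent
{\it Step 3: conclusion.}
This annulus and its images under the iterates of $w\mapsto w^d$ cover
$\{t\le|w|<\infty\}$. So $\infty$ has a neighborhood $V$ with
$V\setminus\{\infty\}\subset F(G)$. Every element of $G$ fixes $\infty$,
and hence omits $J(f)$ on $V$. By (F1), $\infty\in F(G)$.
\end{proof}

\subsection{Proof of the result in \ref{secC}}
\begin{proof}[Proof of Theorem~\ref{thmC}]
By Theorem~\ref{thmB}, $\infty\in F(G)$. So all components of $J(G)$
belong to $\JJ$; they are fences, and they are totally ordered.

\smallskip\noindent
{\it Statement 1.}
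The component containing a point of $J(G)$ of largest modulus is
surrounded by no other, so it is the greatest element $J_{\max}$. The
simply connected domain $\Omega(J_{\max})$ then misses $J(G)$ and has its
boundary in $J_{\max}$. Hence it is $F_\infty(G)$.

\smallskip\noindent
{\it Statement 2.}
By Lemma~\ref{Klem}, $\emptyset\ne\partial\K\subset J(G)$. By
(\ref{less}), a component that meets $\K$ surrounds no fence. So there is
exactly one such component, it is the least element $J_{\min}$, and it
contains $\partial\K$. We already know that
$P^*(G)\subset\K\subset H(J_{\min})$. Lemma~\ref{order} also gives:
\begin{equation}\label{min}
\mbox{every fence disjoint from $J_{\min}$ surrounds $J_{\min}$.}
\end{equation}

\smallskip\noindent
{\it No component is a point.}
Otherwise $\K=\{0\}$, and $\{0\}$ is a fence. For each $g\in G$, the
finite set $g^{-1}(0)$ then contains $0$ and is connected, by
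Lemma~\ref{pull}. So $G$ consists of monomials $cz^m$, and its conjugate
by $1/z$ also belongs to $\GG_{dis}$. Theorem~\ref{thmB} for this
conjugate gives $0\in F(G)$, contrary to $\partial\K\subset J(G)$.

Consequently, for $g\in G$ and $J\in\JJ$,
\begin{equation}\label{inv}
g^{-1}(J)\cap J\ne\emptyset\iff g^{-1}(J)\subset J\iff J(g)\subset J.
\end{equation}
Indeed, the first condition implies the second because $g^{-1}(J)$ is
connected, the second implies the third by (F1), and the third implies the
first because $J(g)$ is invariant under $g$.

\smallskip\noindent
{\it Statements 4 and 5(b).}
Let $J(g)\cap J_{\min}=\emptyset$, and put $M:=H(J_{\min})$. By
(\ref{inv}), $g^{-1}(J_{\min})$ misses $J_{\min}$. Hence
$J_{\min}<g^*(J_{\min})$, and $J_{\min}<g^{-1}(J_{\min})$ by (\ref{min}).
By (\ref{hull}) and (\ref{less}), the last relation says that
$g(M)\subset M\setminus J_{\min}$. So the continuum $g(M)$ lies in a
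bounded component $U$ of $\CC\setminus J_{\min}$. Now $U\subset F(G)$ by
the minimality of $J_{\min}$, and $U$ contains the point $g(0)\in\K$.
Lemma~\ref{Klem} yields
\begin{equation}\label{trap}
g(M)\subset U\subset\Int\K\subset M.
\end{equation}
In particular, $g(\K\cup J_{\min})\subset\Int\K$ and
$g^{-1}(J(G))\cap J_{\min}=\emptyset$.

By (\ref{trap}), $g$ maps the bounded simply connected domain $U$ into a
compact subset of itself. By the Schwarz lemma, $g$ has an attracting
fixed point $z_g\in U$ that attracts all of $U$, and hence all of $M$.
Since $M$ contains the finite critical values of $g$ and is a neighborhood
of $z_g$, (F3) gives
\[
\Int K(g)=\bigcup_{n\ge0}g^{-n}(M)=\bigcup_{n\ge0}H(g^{-n}(J_{\min})).
\]
This is an increasing union of continua. So $\Int K(g)$ is connected,
contains $J_{\min}$, and is the immediate basin of $z_g$.

\smallskip\noindent
{\it Statement 3 and the rest of statement 5.}
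If the Julia sets of all the generators lay in one component, then
(\ref{inv}) and (F1) would show that this component is $J(G)$. So there
are generators $h_1,h_2$ and components $J_2<J_1$ with
$J(h_i)\subset J_i$. This gives 3(a) and 3(b). Applying (\ref{inv}) to the
pairs $(h_1^n,J_2)$ and $(h_2^n,J_1)$ gives 3(c). The continuum $K(h_2)$
lies in $H(J_2)$, so it misses $J(h_1)$, and it contains $0\in K(h_1)$.
Thus $K(h_2)\subset\Int K(h_1)$. Statements 4 and 5(b) for $g=h_1$ give
the rest of 3(d), because $\K\subset K(h_2)$. Moreover, (\ref{trap}) for
$g=h_1$ shows that $\Int\K\ne\emptyset$ and that $\CC\setminus J_{\min}$
has a bounded component.

\smallskip\noindent
{\it Statement 6.}
A doubly connected component $A$ of $F(G)$ differs from $F_\infty(G)$, so
it is bounded. Choose a Jordan curve $\gamma_A\subset A$ separating the
two components of $\CCI\setminus A$. The bounded one contains an element
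of $\JJ$, so $\gamma_A$ is a fence. Any other doubly connected component
$A'$ of $F(G)$ lies in a component of $\CCI\setminus A$, and this is the
bounded one exactly when $\gamma_{A'}<\gamma_A$. So $A'<A$ is equivalent
to $\gamma_{A'}<\gamma_A$, and Lemma~\ref{order} completes the proof.
\end{proof}

\begin{ex}\label{exfix}
Let $G$ be generated by $g_0=z^3$, $g_1=10^{-6}z^3$, and $g_2=g_1+1/2$.
The unit disc is forward invariant and contains the finite critical
values, so $G\in\GG$, and $\K$ is the closed unit disc. The set
$\{|z|<1\}\cup\{20<|z|<50\}\cup\{|z|>2000\}$ is forward invariant, so it
lies in $F(G)$. Hence $J(g_1)$ and $J(g_2)$, which lie in $\{|z|\ge50\}$,
miss the component of $J(G)$ containing $\partial\K$. Thus
$G\in\GG_{dis}$, and statement 4 applies to $g_1$ and $g_2$. Here
$z_{g_1}=0\ne z_{g_2}$.
\end{ex}

\end{document}
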